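\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Riem}{\mathsf{R}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Cot}{\mathsf{Y}}
\newcommand{\Sc}{\mathsf{Sc}}
\newcommand{\Nh}{\mathsf{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fefferman spaces over almost CR manifolds]{A short proof of the characterisation of\\ Fefferman spaces over almost CR manifolds}
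\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Taghavi-Chabert's characterisation of the $\alpha$-Fefferman spaces of partially integrable contact almost Cauchy--Riemann manifolds. The principal integrability condition turns out to be the Gauss equation for the determinant of the screen bundle. Both implications follow from this one identity between two-forms and from its trace, so that the curvature tensor of the Fefferman metric never has to be computed. The argument also corrects a dimensional factor in the way the constants of the original statement depend on $\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the problem of recognising the Lorentzian conformal structures that come from Cauchy--Riemann (CR) geometry. Fefferman \cite{Fefferman} found such a structure on a circle bundle over the boundary of a strictly pseudoconvex domain, and Lee \cite{Lee} described it intrinsically by means of the Webster connection. A characterisation due to Sparling, proved by Graham \cite{Graham}, singles out these spaces by a null Killing field that inserts trivially into the Weyl and Cotton tensors. \v{C}ap and Gover \cite{CapGover} recast it in conformally invariant terms and derived it from a reduction of conformal holonomy.

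Leitner \cite{Leitner05,Leitner10} extended the construction to partially integrable almost CR structures, and allowed the connection form in it to be gauged. Taghavi-Chabert \cite{TC} then added a multiple of the squared norm of the Nijenhuis tensor, which yields an \emph{$\alpha$-Fefferman space} for each $\alpha\in\R$, and generalised Sparling's characterisation to this family \cite[Theorem~4.10]{TC}. One of the resulting conditions is quadratic in the curvature. The proof in \cite[Appendix~B]{TC} solves for the curvature of the connection form component by component, and compares the outcome with the Webster curvature. It depends on the formulae of \cite[Appendix~A]{TC22} for the Riemann tensor in the presence of a twisting non-shearing congruence of null geodesics.

Our aim is to prove this theorem without those formulae. There are three steps:
\begin{enumerate}
\item The first three conditions of the theorem force the metric to be one of Leitner's gauged Fefferman metrics. Here we follow \cite{Graham,Leitner05,TC}, with an algebraic short cut.
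\item For \emph{every} gauged Fefferman metric, the left-hand side of the fourth condition, quadratic terms included, is the differential of an explicit one-form. This is the Gauss equation for the determinant of the screen bundle, and is the main point of the article.
\item The trace of the same two-form is found by taking the divergence of two vector fields that vanish identically. Comparison with the second step gives both implications.
\end{enumerate}
The last two steps are Lorentzian counterparts of familiar facts of almost K\"ahler geometry, namely the relation between the Hermitian Ricci form and the $*$-Ricci form, and the Weitzenb\"ock formula for the scalar curvatures; see the survey \cite{AD}. The part of the fourth condition that is linear in the curvature already occurs in \cite[Sections~2.1 and~2.2]{CapGover}, where, in the integrable case, it is the curvature of the complex determinant of the tractor bundle and is shown to vanish by a divergence argument. None of these results is used below. We rely only on the definition of the Webster connection and on standard identities of pseudo-Riemannian geometry, all of which are stated.

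Sections \ref{sec:CR} and \ref{sec:conf} fix the notation. The characterisation is stated in Section~\ref{sec:Feff} as Theorem~\ref{thm:main}, and Remark~\ref{rem:constants} explains two corrections to the constants printed in \cite{TC}. The three steps are carried out in Section~\ref{sec:gauged}, in Lemma~\ref{lem:reduction}, Proposition~\ref{prop:Gauss} and Lemma~\ref{lem:trace} respectively. They are put together in Section~\ref{sec:proof}.

\section{Almost CR geometry}\label{sec:CR}

For one-forms we write $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$ and $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$, and we take $\dd\xi(X,Z)=X\xi(Z)-Z\xi(X)-\xi([X,Z])$. Tensors are extended complex-multilinearly. Repeated Greek indices are summed from $1$ to $m$, wherever they stand.

By an \emph{almost CR manifold} $(\M,H,J)$ we mean a manifold of dimension $2m+1\geq3$ with a contact distribution $H=\ker\theta$ and a complex structure $J$ on $H$ such that the Levi metric $h=\dd\theta(\cdot,J\cdot)$ is symmetric and positive definite on $H$. The symmetry of $h$ expresses partial integrability. We let $T$ be the Reeb field of $\theta$ and extend $h$ by $h(T,\cdot)=0$. Choose a local unitary frame $(e_\beta)$ of $H^{(1,0)}$, and let $(\theta,\theta^\beta,\theta^{\bar\beta})$ be the coframe dual to $(T,e_\beta,e_{\bar\beta})$. The Webster connection is given by a skew-Hermitian matrix of one-forms $\Gamma_\gamma{}^\beta$, and the structure equations read
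\[
\dd\theta=\ii\,\theta^\beta\wedge\theta^{\bar\beta},\qquad
\dd\theta^\beta=\theta^\gamma\wedge\Gamma_\gamma{}^\beta+\mathsf{A}^\beta{}_{\bar\gamma}\,\theta\wedge\theta^{\bar\gamma}-\tfrac12\Nh_{\bar\gamma\bar\delta}{}^\beta\,\theta^{\bar\gamma}\wedge\theta^{\bar\delta},
\]
where $\mathsf{A}$ is the Webster torsion and $\Nh$ the Nijenhuis tensor. The one-form $\Gamma:=\Gamma_\beta{}^\beta$ is imaginary. Evaluating the structure equations on the frame gives
\begin{equation}\label{eq:brackets}
\Nh_{\beta\gamma\delta}=h([e_\beta,e_\gamma],e_\delta),\qquad
\Gamma(V)=h([V,e_\beta],e_{\bar\beta})\quad\text{for } V\in\{T,e_{\bar\gamma}\}.
\end{equation}
We put $\|\Nh\|^2=\Nh_{\beta\gamma\delta}\ol{\Nh_{\beta\gamma\delta}}$, and define the trace of a two-form $B$ by
\begin{equation}\label{eq:tr}
\tr B:=-\ii\,B(e_\beta,e_{\bar\beta}).
\end{equation}
Thus $\tr\dd(v\theta)=mv$ for any function $v$, and the Webster scalar curvature is $\Sc=\tr(\ii\,\dd\Gamma)$.

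\section{Conformal geometry}\label{sec:conf}

\subsection{Preliminaries}
Let $(\wt\M,\mathbf{c})$ be a Lorentzian conformal manifold of dimension $n+2=2m+2\geq4$, and let $\nabla$ be the Levi-Civita connection of a metric $g\in\mathbf{c}$. Our curvature conventions are those of \cite{TC}, but we omit the tildes on tensors. The Riemann, Weyl, Schouten and Cotton tensors satisfy
\begin{gather*}
2\nabla_{[a}\nabla_{b]}V^c=\Riem_{ab}{}^c{}_dV^d,\qquad
\Riem_{abcd}=\Weyl_{abcd}+g_{ac}\Rho_{bd}-g_{bc}\Rho_{ad}-g_{ad}\Rho_{bc}+g_{bd}\Rho_{ac},\\
\Cot_{cab}=2\nabla_{[a}\Rho_{b]c},\qquad \nabla^d\Weyl_{dcab}=(n-1)\Cot_{cab},
\end{gather*}
and $\Rho:=\Rho^a{}_a$. If $\wh g=\ee^{2\varphi}g$ and $\Upsilon=\dd\varphi$, then $\Weyl_{ab}{}^c{}_d$ is unchanged, while
\[
\wh\Rho_{ab}=\Rho_{ab}-\nabla_a\Upsilon_b+\Upsilon_a\Upsilon_b-\tfrac12\Upsilon^c\Upsilon_c\,g_{ab},\qquad
\wh\Cot_{cab}=\Cot_{cab}+\Upsilon^d\Weyl_{dcab}.
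\]

\subsection{Null conformal Killing fields}
For a null conformal Killing field $k$, we abbreviate
\[
\kappa_a=g_{ab}k^b,\quad \tau_{ab}=\nabla_{[a}\kappa_{b]},\quad p_a=\Rho_{ab}k^b,\quad
w_{abc}=k^d\Weyl_{dabc},\quad y_{ab}=k^c\Cot_{cab}.
\]
With $\epsilon=\frac1{n+2}\nabla_ak^a$, the quantities that enter the characterisation are
\begin{align}
I&:=\Rho_{ab}k^ak^b+k(\epsilon)-\epsilon^2,\qquad F:=w_{abc}w^{abc},\qquad
L_{ab}:=\Weyl_{ab}{}^{cd}\tau_{cd}-2y_{ab},\notag\\
Q_{ab}&:=\tau_{c[a}k^d\Weyl_{b]d}{}^{ef}\Weyl_{efg}{}^ck^g+\kappa_{[a}k^c\Weyl_{b]c}{}^{de}\Cot_{fde}k^f\notag\\
&\phantom{:}=\tau_{[a}{}^cw_{b]}{}^{de}w_{cde}-\kappa_{[a}w_{b]}{}^{de}y_{de}.\label{eq:Q}
\end{align}
The function $F$ is denoted $\|\wt\Weyl(\wt k)\|^2$ in \cite{TC}.

Near a point where $k\neq0$, a solution of $k(\varphi)=-\epsilon$ gives a metric $\ee^{2\varphi}g$ for which $k$ is Killing. For such a metric $\tau=\nabla\kappa=\frac12\dd\kappa$, $\tau_{ab}k^b=0$, $I=p(k)$ and $k(F)=0$, and the following well-known identities hold.

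\begin{lem}\label{lem:Killing}
If $k$ is a null Killing field of $g$, then
\begin{align}
\nabla_a\tau_{bc}&=k^d\Riem_{dabc}=w_{abc}+\kappa_b\Rho_{ac}-\kappa_c\Rho_{ab}-g_{ab}p_c+g_{ac}p_b,\label{eq:K1}\\
\nabla^a\tau_{ab}&=-np_b-\Rho\kappa_b,\label{eq:K2}\\
\tau_a{}^c\tau_{bc}&=Ig_{ab}-\kappa_ap_b-p_a\kappa_b-w_{abc}k^c,\label{eq:K3}\\
(\dd p)_{ab}&=y_{ab}+\tau_a{}^c\Rho_{bc}-\tau_b{}^c\Rho_{ac},\label{eq:K4}\\
\nabla_aI&=y_{ab}k^b+\tau_{ab}p^b,\label{eq:K5}\\
\nabla^aw_{abc}&=-L_{bc}-(n+1)y_{bc}.\label{eq:K6}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:K1} is the usual formula for the second derivative of a Killing field, and \eqref{eq:K2} is its trace. Differentiating $\tau_{bc}k^c=0$ gives \eqref{eq:K3}. Equations \eqref{eq:K4} and \eqref{eq:K6} are the Leibniz rule applied to the definitions of $p$ and $w$. Finally, \eqref{eq:K5} follows from \eqref{eq:K4} and Cartan's formula $0=\mathcal{L}_kp=\dd I+\dd p(k,\cdot)$.
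\end{proof}

\section{The Fefferman construction}\label{sec:Feff}

\subsection{Fefferman spaces}
Let $\alpha\in\R$. The \emph{$\alpha$-Fefferman space} \cite[Section~4.1]{TC} of an almost CR manifold is a circle bundle over it, equipped with a conformal structure. We need only its local form. A contact form and a unitary frame determine a fibre coordinate $\phi$, in terms of which the conformal structure is represented by
\begin{equation}\label{eq:Feff}
g^{(\alpha)}=4\,\theta\odot\lambda^{(\alpha)}+h,\qquad
\lambda^{(\alpha)}=\dd\phi+\frac{\ii\Gamma-q\theta}{m+2},\qquad
q=\frac{\Sc}{2(m+1)}+\frac{\alpha(m+2)}{2m(m+1)}\|\Nh\|^2.
\end{equation}

\subsection{Characterisation}
In the notation above, Sparling's conditions for the Fefferman space of a CR manifold are $I>0$, $w=0$ and $y=0$. Their generalisation involves the constants
\[
s=\frac{\alpha-1}{16m(2m+1)},\qquad t=\frac1{4m}\Bigl(1+\frac{2(m+1)}{2m+1}(\alpha-1)\Bigr),
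\]
which are the solution of
\begin{equation}\label{eq:st}
t=4s+\frac{\alpha}{4m},\qquad mt=\frac14+8m(m+1)s.
\end{equation}

\begin{thm}[Taghavi-Chabert \cite{TC}]\label{thm:main}
Let $(\wt\M,\mathbf{c})$ be a Lorentzian conformal manifold of dimension $2m+2\geq4$, and let $\alpha\in\R$. A point of $\wt\M$ has a neighbourhood conformally isometric to an open subset of the $\alpha$-Fefferman space of an almost CR manifold if and only if, near that point, there is a null conformal Killing field $k$ such that
\begin{subequations}\label{eq:cond}
\begin{align}
I&>0,\label{eq:A}\\
w_{abc}k^c&=2sF\kappa_a\kappa_b,\label{eq:B}\\
y_{ab}k^b&=s\,k(F)\,\kappa_a,\label{eq:C}\\
L_{ab}-\tfrac12Q_{ab}&=t\,\nabla_{[a}\bigl(\kappa_{b]}F\bigr)\label{eq:D}
\end{align}
\end{subequations}
for one, and hence every, metric in $\mathbf{c}$.
\end{thm}

\begin{rem}\label{rem:constants}
The statement printed in \cite[Theorem~4.10]{TC} differs from this one in two constants.
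\begin{enumerate}
\item Its inequality has $n$ where our $\epsilon$ has the dimension $n+2$. The latter is required for conformal invariance. The two versions agree when $k$ is Killing, which is the case in which the inequality is used in \cite{TC}.
\item Its values of $s$ and $t$ have $m(\alpha-1)$ where ours have $\alpha-1$. The family of conditions is therefore the same, but the member labelled $\alpha$ in \cite{TC} characterises the $\bigl(1+m(\alpha-1)\bigr)$-Fefferman spaces. Nothing changes for $\alpha=1$ or $m=1$. The factor is lost in \cite[Appendix~B]{TC} when the correct relation $16m(2m+1)s=4m(t-4s)-1$ is solved for $t-4s$. We shall see that the vertical field of \eqref{eq:Feff} satisfies \eqref{eq:B} with $F=8\|\Nh\|^2$, so it violates the printed condition wherever $(m-1)(\alpha-1)\Nh\neq0$.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:invariance}
The system \eqref{eq:cond} does not depend on the choice of metric in $\mathbf{c}$.
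\end{lem}

\begin{proof}
Let $\wh g=\ee^{2\varphi}g$. Since $\nabla_kk=2\epsilon k$, we have
\[
\wh\epsilon=\epsilon+k(\varphi),\qquad
\wh\Rho(k,k)=\Rho(k,k)-k(k(\varphi))+2\epsilon\,k(\varphi)+k(\varphi)^2,
\]
so $\wh I=I$. Next, $\wh\kappa=\ee^{2\varphi}\kappa$, $\wh w=\ee^{2\varphi}w$ and $\wh F=\ee^{-2\varphi}F$, so \eqref{eq:B} and the one-form $F\kappa$ are invariant. Finally,
\[
\wh\tau_{ab}=\ee^{2\varphi}\bigl(\tau_{ab}+2\Upsilon_{[a}\kappa_{b]}\bigr),\qquad \wh y_{ab}=y_{ab}-\Upsilon^cw_{cab}.
\]
The terms in $\Upsilon$ cancel in $L$ and, as $k^cw_{cde}=0$, in \eqref{eq:Q}. Given \eqref{eq:B}, both sides of \eqref{eq:C} change by $-2sF\,k(\varphi)\kappa_a$.
\end{proof}

\section{Gauged Fefferman metrics}\label{sec:gauged}

\subsection{Definition and first properties}
The following metrics are those of \cite{Leitner05,Leitner10}. In the language of \cite{TC}, they are the perturbed Fefferman metrics whose perturbation is constant along the fibres.

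\begin{defn}
A \emph{gauged Fefferman metric} is a metric on an open subset of $\M\times\R$ of the form
\[
g=4\,\theta\odot\lambda+h,\qquad \lambda=\lambda^{(\alpha)}+\xi,
\]
where $\xi$ is a real one-form on the almost CR manifold $\M$ and $\phi$ is the coordinate on $\R$.
\end{defn}

Locally, $\lambda$ is just an arbitrary one-form with $\lambda(k)=1$ and $\mathcal{L}_k\lambda=0$, where $k=\partial/\partial\phi$. The field $k$ is null and Killing, with $\kappa=2\theta$ and $\tau=\dd\theta$. We lift $e_\beta$ and $\frac12T$ to $\ker\lambda$ and call the lifts $e_\beta$ and $\ell$. They commute with $k$, and $\lambda=g(\ell,\cdot)$. The only non-zero products in the frame $(k,\ell,e_\beta,e_{\bar\beta})$ are $g(k,\ell)=1$ and $g(e_\beta,e_{\bar\gamma})=\delta_{\beta\gamma}$. We transfer $J$ to the screen bundle $E=\langle k,\ell\rangle^\perp$ and set $Jk=J\ell=0$. Then
\[
\nabla_Xk=JX,\qquad \tau=g(J\cdot,\cdot),\qquad \tau_a{}^c\tau_{bc}=g_{ab}-\kappa_a\lambda_b-\lambda_a\kappa_b.
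\]
Formula \eqref{eq:tr} now defines the trace of any two-form on $\M\times\R$, and $\tr B=\frac12\tau^{ab}B_{ab}$.

\begin{lem}\label{lem:first}
For a gauged Fefferman metric, set $u=-p(\ell)$. Then
\begin{equation}\label{eq:u}
I=1,\qquad p=\lambda-u\kappa,\qquad w_{abc}k^c=2u\kappa_a\kappa_b,\qquad y_{ab}k^b=0.
\end{equation}
Moreover, with $\nu_{\beta\gamma}:=-2\ii\,\Nh_{\beta\gamma\delta}\theta^\delta+\ii\,y(e_\beta,e_\gamma)\kappa$, we have, for every vector $X$,
\begin{equation}\label{eq:nu}
w(X,e_\beta,e_{\bar\gamma})=0,\qquad w(X,e_\beta,e_\gamma)=2\ii\,g(\nabla_Xe_\beta,e_\gamma)=\nu_{\beta\gamma}(X).
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\tau(e_\beta,\cdot)=\ii\,g(e_\beta,\cdot)$ gives
\begin{equation}\label{eq:dtau1}
(\nabla_X\tau)(e_\beta,V)=g(\nabla_Xe_\beta,JV+\ii V).
\end{equation}
In particular, $(\nabla_X\tau)(e_\beta,e_{\bar\gamma})=0$. As $\tau$ is closed, \eqref{eq:dtau1} and \eqref{eq:brackets} yield
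\begin{equation}\label{eq:dtau2}
\begin{split}
(\nabla_X\tau)(e_\beta,e_\gamma)&=(\nabla_{e_\gamma}\tau)(e_\beta,X)-(\nabla_{e_\beta}\tau)(e_\gamma,X)=-g([e_\beta,e_\gamma],JX+\ii X)\\
&=-2\ii\,\Nh_{\beta\gamma\delta}\theta^\delta(X)+\ii\,\dd\lambda(e_\beta,e_\gamma)\kappa(X).
\end{split}
\end{equation}
We also have $\nabla_k\tau=0$ by \eqref{eq:K1}, and $(\nabla_\ell\tau)(k,\cdot)=-\tau(J\ell,\cdot)=0$. Hence, when $\nabla^a\tau_{ab}$ is expanded in the frame and evaluated on $e_\gamma$, every term vanishes. By \eqref{eq:K2}, $p|_E=0$. The trace of \eqref{eq:K3} is $n=nI$, so $p(k)=1$ and $p=\lambda-u\kappa$. The last two equations of \eqref{eq:u} are now \eqref{eq:K3} and \eqref{eq:K5}.

Since $\kappa$ and $p$ vanish on $E$, equation \eqref{eq:K1} shows that $w(X,\cdot,\cdot)$ and $\nabla_X\tau$ agree on $E$. By \eqref{eq:K4}, $y(e_\beta,e_\gamma)=\dd p(e_\beta,e_\gamma)=\dd\lambda(e_\beta,e_\gamma)$. So \eqref{eq:nu} follows from \eqref{eq:dtau1} and \eqref{eq:dtau2}.
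\end{proof}

\begin{lem}\label{lem:reduction}
Conversely, let $k$ be a null Killing field of a Lorentzian metric $g$ of dimension $2m+2$. Suppose that $I>0$, $y_{ab}k^b=0$ and $w_{abc}k^c=2u\kappa_a\kappa_b$ for some function $u$. Then, locally, $I$ is constant and $g$ is a gauged Fefferman metric with $\partial/\partial\phi=I^{-1/2}k$.
\end{lem}

\begin{proof}
Put $JX=\nabla_Xk$ and $\lambda=p+u\kappa$, and let $\ell$ be the vector field dual to $\lambda$. Then $J$ is skew, $Jk=0$, $\kappa(\ell)=I$, and \eqref{eq:K3} reads
\begin{equation}\label{eq:J2}
-J^2X=IX-\kappa(X)\ell-\lambda(X)k.
\end{equation}
As $J$ commutes with $J^2$, we get $\kappa(X)J\ell=\lambda(JX)k$, that is, $\kappa\odot g(J\ell,\cdot)=0$. Thus $J\ell=0$, so $\tau_{ab}p^b=0$, and $I$ is constant by \eqref{eq:K5}.

Rescale $k$ so that $I=1$. Taking $X=\ell$ in \eqref{eq:J2} shows that $\ell$ is null, and $J$ is an orthogonal complex structure on the positive definite bundle $\langle k,\ell\rangle^\perp$. The tensors $\theta=\frac12\kappa$, $J$ and $h=g(J\cdot,J\cdot)$ annihilate $k$ and are invariant under its flow, so they descend to a local leaf space $\M$ of $k$. There $\dd\theta=h(J\cdot,\cdot)$, so $(\M,\ker\theta,J)$ is an almost CR manifold with Levi metric $h$. Finally, $g=4\,\theta\odot\lambda+h$ by \eqref{eq:J2}, with $\lambda(k)=1$ and $\mathcal{L}_k\lambda=0$.
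\end{proof}

\subsection{The Gauss equation}
For the rest of this section, $g$ is a gauged Fefferman metric.

\begin{lem}\label{lem:Q}
We have $F=8\|\Nh\|^2$ and $Q=\ii\,\nu_{\beta\gamma}\wedge\ol{\nu_{\beta\gamma}}$. In particular, $\tr Q=\frac12F$, and $Q$ vanishes wherever $F$ does.
\end{lem}

\begin{proof}
In a contraction, an argument $\ell$ in one factor is paired with an argument $k$ in the other. By \eqref{eq:u}, the only frame components of $w$ involving $k$ that can be non-zero are $w(\ell,\ell,k)=-w(\ell,k,\ell)$, and in $F$ these are paired with components of $w(k,\cdot,\cdot)=0$. So only $E$ contributes to $F$, and \eqref{eq:nu} gives $F=2\cdot4\|\Nh\|^2$.

By \eqref{eq:Q}, $Q(X,Z)$ is the skew part, in the real vectors $X$ and $Z$, of the full contraction of $w(Z,\cdot,\cdot)$ with
\[
B:=w(JX,\cdot,\cdot)-\kappa(X)y.
\]
By \eqref{eq:u}, $B(\cdot,k)=0$ and $w(Z,\cdot,k)|_E=0$, so again only $E$ contributes. By \eqref{eq:nu},
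\[
B(e_\beta,e_\gamma)=\nu_{\beta\gamma}(JX)-\kappa(X)y(e_\beta,e_\gamma)=\ii\,\nu_{\beta\gamma}(X).
\]
The contraction is therefore $\ii\,\nu_{\beta\gamma}(X)\ol{\nu_{\beta\gamma}}(Z)$ plus its conjugate, which is the stated two-form. Its trace is $4\|\Nh\|^2$. Where $\Nh=0$, each $\nu_{\beta\gamma}$ is a multiple of $\kappa$, and so $Q=0$.
\end{proof}

\begin{prop}\label{prop:Gauss}
Every gauged Fefferman metric satisfies
\begin{equation}\label{eq:Gauss}
L-\tfrac12Q=2\,\dd\bigl(\ii\Gamma-(m+2)\lambda-(\tr\dd\lambda)\theta+u\kappa\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\omega_{\beta\bar\gamma}=g(\nabla e_\beta,e_{\bar\gamma})$. This matrix is skew-Hermitian, and its trace $\omega$ is the connection form induced by $\nabla$ on $\det E^{(1,0)}$. We compute first $\omega$ and then $\dd\omega$.

For $V\in\{k,\ell,e_{\bar\gamma}\}$, the identity $\nabla_Ve_\beta=[V,e_\beta]+\nabla_{e_\beta}V$ and \eqref{eq:brackets} give
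\[
(\omega-\Gamma)(V)=g(\nabla_{e_\beta}V,e_{\bar\beta}).
\]
For $V=k$ this equals $\ii m$. For $V=e_{\bar\gamma}$ it is the conjugate of $\frac1{2\ii}\nu_{\gamma\beta}(e_{\bar\beta})=0$. For $V=\ell$ it is imaginary, because $\omega-\Gamma$ is an imaginary form, and so it equals $\frac12\dd\lambda(e_\beta,e_{\bar\beta})=\frac\ii2\tr\dd\lambda$. Since $\theta(\ell)=\frac12$, we conclude that
\begin{equation}\label{eq:omega}
\omega=\Gamma+\ii m\lambda+\ii(\tr\dd\lambda)\theta.
\end{equation}

Next put $\mu_\beta=g(\nabla\ell,e_\beta)$. As $g(\nabla\ell,\ell)=0$ and $g(\nabla\ell,k)=-\lambda\circ J=0$, we have $\dd\lambda=\mu_\beta\wedge\theta^\beta+\ol{\mu_\beta}\wedge\theta^{\bar\beta}$. By \eqref{eq:nu} and $\nabla k=J$,
\[
\nabla e_\beta=\omega_{\beta\bar\gamma}\otimes e_\gamma+\tfrac1{2\ii}\nu_{\beta\gamma}\otimes e_{\bar\gamma}+\ii\,\theta^{\bar\beta}\otimes\ell-\mu_\beta\otimes k.
\]
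We insert this into
\[
\dd\omega(X,Z)=\Riem(X,Z,e_{\bar\beta},e_\beta)-g(\nabla_Xe_\beta,\nabla_Ze_{\bar\beta})+g(\nabla_Ze_\beta,\nabla_Xe_{\bar\beta}).
\]
Since $\omega_{\beta\bar\gamma}\wedge\omega_{\gamma\bar\beta}=0$, the result is
\[
(\dd\omega)_{ab}=-\tfrac\ii2\Riem_{abcd}\tau^{cd}-\tfrac14(\nu_{\beta\gamma}\wedge\ol{\nu_{\beta\gamma}})_{ab}-\ii(\dd\lambda)_{ab}.
\]
The decomposition of the Riemann tensor and \eqref{eq:K4} give $\Riem_{abcd}\tau^{cd}=L_{ab}+2(\dd p)_{ab}$. Multiplying by $2\ii$ and using Lemma~\ref{lem:Q}, we obtain
\[
L-\tfrac12Q=2\,\dd(\ii\omega-\lambda-p).
\]
It remains to substitute \eqref{eq:omega} and $p=\lambda-u\kappa$.
\end{proof}

\subsection{The trace identity}

\begin{lem}\label{lem:trace}
Every gauged Fefferman metric satisfies $\tr L=\frac12F+8m(m+1)u$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:first}, $\tau_{ab}p^b=0$ and $w_{abc}\tau^{bc}=0$. We take the divergence of each. The first gives, by \eqref{eq:K2},
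\[
\tr\dd p=\tau^{ab}\nabla_ap_b=np^bp_b+\Rho=\Rho-2nu.
\]
On the other hand, \eqref{eq:K4} gives $\tr\dd p=\tr y+\tau^{ab}\tau_a{}^c\Rho_{bc}=\tr y+\Rho+2u$. Hence $\tr y=-2(n+1)u$. The second gives, by \eqref{eq:K6}, \eqref{eq:K1} and \eqref{eq:u},
\[
2\tr L+2(n+1)\tr y=w^{abc}\nabla_a\tau_{bc}=F-4u.
\]
Therefore $2\tr L=F+4n(n+2)u$, where $n=2m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a gauged Fefferman metric with $k=\partial/\partial\phi$, conditions \eqref{eq:A} and \eqref{eq:C} hold by \eqref{eq:u} and $k(F)=0$. Conditions \eqref{eq:B} and \eqref{eq:D} amount respectively to the vanishing of
\[
r:=u-sF\qquad\text{and}\qquad D:=L-\tfrac12Q-\tfrac t2\,\dd(F\kappa).
\]
From \eqref{eq:Feff} and $F=8\|\Nh\|^2$, we find
\[
\tr\dd\lambda^{(\alpha)}=\frac{\Sc-mq}{m+2}=q-\frac{\alpha F}{8m}.
\]
Substituting $\lambda=\lambda^{(\alpha)}+\xi$ into \eqref{eq:Gauss} and using the first equation of \eqref{eq:st}, we get
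\begin{equation}\label{eq:key1}
D=2\,\dd\bigl(r\kappa-(m+2)\xi-(\tr\dd\xi)\theta\bigr).
\end{equation}
Lemmas \ref{lem:Q} and \ref{lem:trace} and the second equation of \eqref{eq:st} give
\begin{equation}\label{eq:key2}
\tr D=8m(m+1)r.
\end{equation}

\subsection*{Necessity}
By Lemma~\ref{lem:invariance}, it is enough to consider $g^{(\alpha)}$, for which $\xi=0$. The trace of \eqref{eq:key1} is then $\tr D=4mr$. Comparison with \eqref{eq:key2} gives $r=0$, and then $D=0$ by \eqref{eq:key1}.

\subsection*{Sufficiency}
Let $k'$ be a null conformal Killing field satisfying \eqref{eq:cond}. It has no zeros, since at a zero we would have $I=-\epsilon^2\leq0$. By Lemma~\ref{lem:invariance}, we may work on a small connected neighbourhood with a metric $g$ for which $k'$ is Killing. The right-hand side of \eqref{eq:C} then vanishes. By Lemma~\ref{lem:reduction}, $g$ is a gauged Fefferman metric and $k'=\sqrt{C}\,k$, where $k=\partial/\partial\phi$ and $C$ is a positive constant.

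The system \eqref{eq:cond} is not homogeneous in the vector field, so we must check that $k$ satisfies it as well. In terms of the quantities attached to $k$, conditions \eqref{eq:B} and \eqref{eq:D} for $k'$ read
\[
u=CsF,\qquad L=C\bigl(\tfrac12Q+\tfrac t2\,\dd(F\kappa)\bigr).
\]
By Lemmas \ref{lem:Q} and \ref{lem:trace} and \eqref{eq:st}, the trace of the second equation reduces to $(C-1)F=0$. So either $C=1$, or $F$ and $Q$ vanish identically. In both cases $r=0$ and $D=0$.

Equation \eqref{eq:key1} now becomes
\[
(m+2)\,\dd\xi+\dd\bigl((\tr\dd\xi)\theta\bigr)=0.
\]
Its trace is $(2m+2)\tr\dd\xi=0$, and therefore $\dd\xi=0$. Locally $\xi=\dd\chi$ for a function $\chi$ on $\M$, and in the fibre coordinate $\phi+\chi$ the metric $g$ is $g^{(\alpha)}$. \qed

\begin{rem}
The sufficiency of Sparling's conditions was not used, and it follows as a special case. If $k$ is a null Killing field with $I>0$, $w=0$ and $y=0$, then $L=0$ by \eqref{eq:K6}. So \eqref{eq:cond} holds, and $8\|\Nh\|^2=F=0$.
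\end{rem}

\end{document}
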